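\documentclass[12pt,leqno]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}

\title{On cell problems for Hamilton-Jacobi equations without coercivity or convexity: the structure of the exceptional set and homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the cell problem on a torus of any dimension when the principal part of the Hamiltonian is an arbitrary continuous function of the gradient.
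We prove that the constant drifts for which ergodicity can fail form a countable union of proper affine subspaces with rational directions, and that the hyperplanes among them are exactly the classical resonances.
Non-resonance is therefore necessary and sufficient outside a set of codimension two, and this codimension is optimal.
For indefinite quadratic and other superlinear Hamiltonians of principal type, the effective Hamiltonian exists at almost every slope, with no drift added.
For uniformly continuous principal parts, homogenization holds in all periodic media precisely when the drift avoids these subspaces.
\end{abstract}

\section{Introduction}

Let $\T^N=\R^N/\Z^N$ and $P\in\R^N$. This paper concerns the \emph{cell problem}
\begin{equation*}
\tag{CP}\label{cp}
H(x,Du(x)+P)=a \quad\text{in $\T^N$},
\end{equation*}
where the unknowns are a function $u$ and a constant $a$, and the equation is understood in the viscosity sense.
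Without coercivity, small divisors rule out exact solutions even for linear equations.
Homogenization needs only approximate solutions, and so we set
\begin{align*}
\bar H^+(P)&:=\inf\{a \mid \text{\eqref{cp} has a Lipschitz subsolution}\},\\
\bar H^-(P)&:=\sup\{a \mid \text{\eqref{cp} has a Lipschitz supersolution}\}.
\end{align*}
One always has $\bar H^-\le\bar H^+$.
We say that $H$ is \emph{ergodic} at $P$ if the two numbers agree.
Their common value $\bar H(P)$ is the \emph{effective Hamiltonian}.

Our Hamiltonians have the form
\begin{equation}\label{eq:H}
H(x,p)=\sigma(x)m(p)+g(x,p),
\end{equation}
where
\begin{itemize}
\item[(H1)] $\sigma\colon\T^N\to(0,\infty)$ is continuous,
\item[(H2)] $m\colon\R^N\to\R$ is continuous,
\item[(H3)] $g\colon\T^N\times\R^N\to\R$ is bounded and uniformly continuous.
\end{itemize}
Nothing is assumed about the sign, growth, convexity or smoothness of $m$.
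Following \cite{AB2, Ho}, we call $m$ \emph{uniquely ergodic} if $m(p)-V(x)$ is ergodic at $P=0$ for every $V\in C(\T^N)$.
All the Hamiltonians \eqref{eq:H} are then ergodic at $0$ (Proposition \ref{prop:class}).
Our first aim is to describe when unique ergodicity fails. Our second aim is to deduce homogenization.

For coercive Hamiltonians, \eqref{cp} was solved by Lions, Papanicolaou and Varadhan \cite{LPV}; see also Evans \cite{E}.
At the other extreme, the theorem of Kronecker and Weyl says that $m(p)=b\cdot p$ is uniquely ergodic if and only if $b\cdot k\ne0$ for all $k\in\Z^N\setminus\{0\}$.
Arisawa and Lions \cite{AL} extended this non-resonance criterion to Bellman operators with constant coefficients, which are convex.
Cardaliaguet \cite{C} found non-resonance conditions for non-convex Hamiltonians when $N=2$.
They cover, for instance, $|p_1|-\lambda|p_2|$ with irrational $\lambda$.
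In higher dimensions, Alvarez and Bardi \cite{AB2} and Hochart \cite{Ho} characterized unique ergodicity by a strong maximum principle or by the absence of disjoint invariant sets for the two players of a game.
The cases in which ergodicity has been verified rely on additional structure, such as controllability by one player, a special running cost or partial coercivity \cite{AB2, Ba, BT, B}.
Moving interfaces and $G$-equations are treated in \cite{CLS, CNS, XY}, and oriented games in random media in \cite{DSZ}.
Our starting point is the work of Hamamuki, Nakayasu and Namba \cite{HNN}.
For \eqref{eq:H} with $g=0$ and a bounded, radially increasing $m$, they determined the slopes $P$ at which \eqref{cp} is solvable and showed that homogenization can fail.

Let us describe our results.
We embed $m$ in the family
\[
m_b(p):=m(p)+b\cdot p\qquad(b\in\R^N)
\]
and define the \emph{exceptional set}
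\[
\E(m):=\{b\in\R^N\mid \text{$m_b$ is not uniquely ergodic}\}.
\]
The set $\E(0)$ is the union of the rational hyperplanes.
Our main result is that this linear structure survives every nonlinearity: \emph{for every continuous $m$, the set $\E(m)$ is a countable union of proper affine subspaces with rational directions} (Theorem \ref{thm:1}).
In particular it is a null set.
The hyperplanes in this union are given by the resonance condition that $m_b$ be bounded on a line $\R k$, $k\in\Z^N\setminus\{0\}$.
Hence non-resonance is necessary and sufficient in every dimension, up to countably many subspaces of codimension at least two (Theorem \ref{thm:2}).
Such subspaces do occur (Example \ref{ex:sharp}). In the plane they consist of at most two points (Proposition \ref{prop:plane}).
For almost every $b$ we also obtain a rate of convergence whose constant does not depend on $m$ (Theorem \ref{thm:rate}).

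For superlinear $m$, the slope $P$ can play the role of the drift, and we obtain results for a fixed equation.
If $m(p)=\frac12Ap\cdot p$ with a symmetric matrix $A$ of any signature, then \eqref{eq:H} is ergodic at every $P$ for which $AP$ has rationally independent components (Theorem \ref{thm:quad}).
If $m$ is any polynomial of degree at least two and of principal type, then \eqref{eq:H} is ergodic at almost every $P$ (Theorem \ref{thm:slope}).

Our approach is to compare two different drifts $b$ and $b'$, instead of analyzing the solutions for one drift.
An exceptional drift produces a non-constant profile which travels, up to a negligible error, under the equation $u_t+m(Du)=0$.
This equation does not increase the uniform distance between two solutions.
If the profiles for $b$ and $b'$ are close, they therefore remain close while they slide past each other with velocity $b-b'$.
This forces them to be almost invariant under the subtorus generated by $b-b'$.
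We then replace them by exactly invariant sub- and supersolutions, and find that a whole affine subspace through $b$ and $b'$ is exceptional.
Compactness of the set of profiles completes the argument.

Next we consider
\begin{equation*}
\tag{HJ$_\varepsilon$}\label{HJe}
\begin{cases}
u^\varepsilon_t+H\left(\dfrac{x}{\varepsilon},Du^\varepsilon\right)=0&\text{in $\R^N\times(0,T)$},\\
u^\varepsilon(\cdot,0)=u_0&\text{in $\R^N$},
\end{cases}
\end{equation*}
where $H=\sigma m_b+g$ and $m$ is uniformly continuous.
This includes all differential games with compact control sets, dynamics independent of the state and a continuous periodic running cost.
If $b\notin\E(m)$, then for all data $u^\varepsilon$ converges locally uniformly to the solution of
\begin{equation*}
\tag{HJ}\label{HJ}
\begin{cases}
u_t+\bar H(Du)=0&\text{in $\R^N\times(0,T)$},\\
u(\cdot,0)=u_0&\text{in $\R^N$}
\end{cases}
\end{equation*}
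(Theorem \ref{thm:hom}).
If $b\in\E(m)$, convergence fails for some data (Theorem \ref{thm:nonhom}).

In the crystal growth model of \cite{YGR, HNN}, $m$ is a kinetic coefficient and the periodic data describe the supply of molecules.
When $\sigma\equiv1$, adding the drift $b$ is the same as moving the pattern $g$ with velocity $-b$ relative to the crystal.
Our result says that, however anisotropic the kinetic law is, an averaged growth law exists for almost every such velocity.

We should state the limits of the results.
For $N\ge3$ we do not identify the subspaces of codimension three or more, so Theorem \ref{thm:2} need not decide whether one prescribed drift is exceptional.
We do not know whether our rate is optimal.
Finally, some restriction on the $x$-dependence of the principal part is needed: if a vector field $f$ on $\T^N$ has two hyperbolic sinks, then $(f(x)+b)\cdot p$ fails to be uniquely ergodic for all small $b$.

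The plan is as follows.
Section 2 collects facts on the discounted equation.
Section 3 states and proves the main theorems, and Section 4 treats the plane.
Homogenization is proved in Section 5.
Section 6 covers second order equations, partially coercive principal parts depending on $x$, and quasi-periodic media.

\section{Preliminaries}

Differential inequalities are meant in the viscosity sense; see \cite{BC, CIL}.
We write $D^\pm u$ for the super- and subdifferential, $\|\cdot\|$ for the supremum norm and $\osc u=\max u-\min u$.
The notation $|m(Du)|\le M$ means that $u$ is a subsolution of $m(Du)=M$ and a supersolution of $m(Du)=-M$.

The inequality $\bar H^-\le\bar H^+$ holds for every continuous $H$ by \cite[Proposition 2.1]{HNN}.
We note that $\bar H^+$ is the generalized effective Hamiltonian of \cite{HNN}, that is, the limit of the effective Hamiltonians of $H_n=\max\{H,|p|-n\}$.
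Indeed, a Lipschitz function is a subsolution of \eqref{cp} if and only if it is a subsolution for $H_n$ for all large $n$.

When $\sigma\equiv1$, we use the discounted equation
\begin{equation}\label{eq:disc}
\delta v^\delta+m(Dv^\delta)+g(x,Dv^\delta)=0\quad\text{in $\T^N$},\qquad\delta>0.
\end{equation}
The comparison principle holds for \eqref{eq:disc} with any continuous $m$, because doubling the variables produces the same gradient in both inequalities.
For the same reason it holds for $u_t+m(Du)=0$ on $\T^N$.
Perron's method gives a unique solution $v^\delta\in C(\T^N)$ of \eqref{eq:disc}.
The following facts are standard (cf.\ \cite{AB1, C}).

\begin{lemma}[Properties of the discounted solution]\label{lem:disc}
Let $\sigma\equiv1$, let $\omega$ be a modulus of continuity of $g$, and set $M=|m(0)|+2\|g\|$.
\begin{itemize}
\item[(1)] We have $\|\delta v^\delta\|\le M$ and $|m(Dv^\delta)|\le M$, and $\omega$ is a modulus of continuity of $\delta v^\delta$.
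\item[(2)] We have $\min\delta v^\delta\le-\bar H^+(0)\le-\bar H^-(0)\le\max\delta v^\delta$. As $\delta\to0$, $\min\delta v^\delta\to-\bar H^+(0)$ and $\max\delta v^\delta\to-\bar H^-(0)$.
\item[(3)] If $\delta\le\delta'$, then $\osc\delta v^\delta\le3\osc\delta'v^{\delta'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Comparison with constants gives $\|\delta v^\delta\|\le|m(0)|+\|g\|$, and hence the first two bounds.
For the modulus, compare $v^\delta$ with the subsolution $v^\delta(\cdot+h)-\omega(|h|)/\delta$.

(2) We have $H(x,Dv^\delta)\le-\min\delta v^\delta$.
The sup-convolutions of $v^\delta$ are Lipschitz and, by (H3), satisfy this inequality with an arbitrarily small error.
Thus $\bar H^+(0)\le-\min\delta v^\delta$.
Conversely, if $u\in C(\T^N)$ satisfies $H(x,Du)\le a$, then $u-\max u-a/\delta$ is a subsolution of \eqref{eq:disc}, so that
\begin{equation}\label{eq:low}
\delta v^\delta\ge-a-\delta\osc u.
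\end{equation}
This proves the assertions on the minimum. Those on the maximum are symmetric.

(3) Apply \eqref{eq:low} and its counterpart for supersolutions to $u=v^{\delta'}$.
\end{proof}

For $V\in C(\T^N)$ and $H=m(p)-V(x)$ we define the \emph{gap}
\[
\gamma(m,V):=\bar H^+(0)-\bar H^-(0)=\lim_{\delta\to0}\osc\delta v^\delta.
\]
Thus $m$ is uniquely ergodic if and only if $\gamma(m,\cdot)\equiv0$.
The gap is unchanged if a constant is added to $m$, and
\begin{equation}\label{eq:gaplip}
|\gamma(m,V)-\gamma(m,V')|\le2\|V-V'\|.
\end{equation}

The next lemma constructs potentials with a positive gap.
The device of taking a large multiple of a profile as the potential appears, for Hamiltonians with a recession function, in \cite[Proposition 2.3]{AB2} and \cite[Section 3]{Ho}.

\begin{lemma}[A criterion for a positive gap]\label{lem:crit}
Let $\delta_j\downarrow0$ and let $u_j^\pm\in C(\T^N)$ satisfy $m(Du_j^+)\le M$ and $m(Du_j^-)\ge-M$ for some constant $M$.
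Assume that $\delta_ju_j^\pm\to w^\pm$ uniformly and that
\[
\theta:=\max(w^+-w^-)<\max w^+-\min w^-.
\]
Then $\gamma(m,Rw^+)>0$ for all large $R$.
\end{lemma}

\begin{proof}
Fix $R>0$ and let $z_j$ solve $R\delta_jz_j+m(Dz_j)=Rw^+$. As $j\to\infty$,
\begin{align*}
R\delta_ju_j^++m(Du_j^+)&\le Rw^++M+o(1),\\
R\delta_ju_j^-+m(Du_j^-)&\ge Rw^+-R\theta-M-o(1).
\end{align*}
By comparison,
\[
Rw^+-M-o(1)\le R\delta_jz_j\le Rw^-+R\theta+M+o(1).
\]
Hence $\gamma(m,Rw^+)\ge R(\max w^+-\min w^--\theta)-2M$.
\end{proof}

\begin{proposition}\label{prop:class}
Let $m$ be uniquely ergodic. Then every $H$ of the form \eqref{eq:H} with (H1)--(H3) is ergodic at $P=0$.
If $m$ is also uniformly continuous, then $H$ is ergodic at every $P\in\R^N$.
\end{proposition}

\begin{proof}
First let $\sigma\equiv1$.
By Lemma \ref{lem:disc}, some sequence $\delta_jv^{\delta_j}$ converges uniformly to a function $w$ with $\osc w=\bar H^+(0)-\bar H^-(0)$.
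Lemma \ref{lem:crit} with $u_j^\pm=v^{\delta_j}$ shows that $w$ must be constant.

For general $\sigma$ and $a\in\R$, the Hamiltonian $m(p)+(g(x,p)-a)/\sigma(x)$ is therefore ergodic at $0$.
Let $c(a)$ be its effective value there.
The function $c$ is Lipschitz, and $c(a')\le c(a)-(a'-a)/\max\sigma$ for $a'>a$.
Hence $c(a)=0$ for some $a$.
For every $\theta>0$ this Hamiltonian then has a Lipschitz subsolution at level $\theta$ and a Lipschitz supersolution at level $-\theta$.
Multiplying by $\sigma$, we get $\bar H^+(0)\le a+\theta\max\sigma$ and $\bar H^-(0)\ge a-\theta\max\sigma$.
So $H$ is ergodic at $0$.

If $m$ is uniformly continuous, then $H(x,P+p)-\sigma(x)m(p)$ satisfies (H3). This gives the last assertion.
\end{proof}

\section{The cell problem}

Throughout this section $m$ is an arbitrary continuous function, unless more is stated.
When $V\in C(\T^N)$ is fixed, $v_b^\delta$ denotes the solution of
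\begin{equation}\label{eq:vb}
\delta v_b^\delta+m(Dv_b^\delta)+b\cdot Dv_b^\delta=V(x)\quad\text{in $\T^N$}.
\end{equation}

\subsection{Main results}

A \emph{rational flat} is a set $b+L$, where $b\in\R^N$ is arbitrary and $L$ is a linear subspace spanned by integer vectors. We allow $L=\{0\}$.
We call the flat \emph{exceptional} if $\gamma(m_b,V)>0$ for some $V\in C(\T^N)$ which is invariant under translations by $L$.

For such a $V$ the solution $v_b^\delta$ is $L$-invariant by uniqueness, so its super- and subdifferentials lie in $L^\perp$.
Therefore $v^\delta_{b'}=v_b^\delta$ for all $b'\in b+L$.
It follows that the definition does not depend on the base point $b$, and that \emph{every exceptional flat is contained in $\E(m)$}.
Constant potentials have zero gap, so \emph{an exceptional flat is never the whole of $\R^N$}.

\begin{theorem}[Structure of the exceptional set]\label{thm:1}
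The set $\E(m)$ is the union of at most countably many exceptional flats.
More precisely, for every $V\in C(\T^N)$ and $\eta>0$, the set $\{b\mid\gamma(m_b,V)\ge\eta\}$ is covered by finitely many exceptional flats.
Their number is bounded in terms of $N$, $V$ and $\eta$ only.
\end{theorem}

We define the \emph{resonant set} by
\[
\mathcal R(m):=\Big\{b\in\R^N\ \Big|\ \sup_{s\in\R}|m_b(sk)|<\infty\text{ for some }k\in\Z^N\setminus\{0\}\Big\}.
\]
Each $k$ contributes either nothing or one translate of $k^\perp$.

\begin{theorem}[The non-resonance criterion]\label{thm:2}
Let $k\in\Z^N\setminus\{0\}$. The flat $b+k^\perp$ is exceptional if and only if $m_b$ is bounded on $\R k$.
Consequently $\E(m)$ is the union of $\mathcal R(m)$ and at most countably many rational flats of codimension at least two.
\end{theorem}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $V$ be Lipschitz. There is a constant $C$, depending only on $N$ and $V$, such that for almost every $b$
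\[
\limsup_{\delta\to0}\,|\log\delta|^{1/N}\,\|\delta v_b^\delta+\bar H(0)\|\le C,
\]
where $\bar H$ is the effective Hamiltonian of $m_b(p)-V(x)$.
\end{theorem}

For homogeneous $m$ of degree other than one, the structure theorem yields an explicit condition.

\begin{theorem}[Homogeneous and quadratic Hamiltonians]\label{thm:quad}
\leavevmode
\begin{itemize}
\item[(1)] Let $m$ be positively homogeneous of degree $\alpha>0$, $\alpha\ne1$.
Then every $b\in\E(m)$ lies in an exceptional flat through the origin.
In particular, $m_b$ is uniquely ergodic if $b\cdot k\ne0$ for all $k\in\Z^N\setminus\{0\}$.
\item[(2)] Let $m(p)=\frac12Ap\cdot p$ with $A$ symmetric, and set $Z_P=\{k\in\Z^N\mid AP\cdot k=0\}$.
If $Z_P=\{0\}$, then every $H$ in \eqref{eq:H} is ergodic at $P$.
If $Z_P=\Z k$ with $k\ne0$, the same conclusion holds if and only if $Ak\cdot k\neq0$.
\end{itemize}
\end{theorem}

For more general superlinear Hamiltonians we assume
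\begin{itemize}
\item[(H4)] $m\in C^1(\R^N)$, $|Dm(p)|\to\infty$ as $|p|\to\infty$, and $Dm(r\nu)/|Dm(r\nu)|$ converges as $r\to\infty$, uniformly for $|\nu|=1$.
\end{itemize}
This holds for a polynomial of degree at least two which is of principal type, meaning that its top-order part has no critical point except $0$.

\begin{theorem}[Ergodicity at almost every slope]\label{thm:slope}
Assume (H4). There is a set $S\subset\R^N$, depending only on $m$ and contained in countably many Lipschitz hypersurfaces, such that every $H$ in \eqref{eq:H} is ergodic at every $P\notin S$.
\end{theorem}

\subsection{Comparison of two drifts}

\begin{lemma}\label{lem:two}
Let $v,v'\in C(\T^N)$ satisfy $m_b(Dv)\le M$ and $m_{b'}(Dv')\ge-M$. Then
\[
v(x+t(b-b'))\le v(x)+2\|v-v'\|+2Mt\quad\text{for all $x\in\T^N$, $t\ge0$}.
\]
\end{lemma}

\begin{proof}
The functions $v(x+tb)-Mt$ and $v'(x+tb')+Mt$ are a subsolution and a supersolution of the same equation $u_t+m(Du)=0$. By comparison,
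\[
v(x+tb)\le v'(x+tb')+\|v-v'\|+2Mt.
\]
Replace $x$ by $x-tb'$ and use $v'\le v+\|v-v'\|$.
\end{proof}

We combine this with a uniform version of Kronecker's theorem. For $\xi\in\R^N$ and $K\ge1$ set
\[
L_K(\xi):=\{y\in\R^N\mid k\cdot y=0\text{ for all $k\in\Z^N$ with $|k|\le K$ and $k\cdot\xi=0$}\}.
\]
This subspace contains $\xi$ and is spanned by integer vectors.
For fixed $K$, only finitely many subspaces occur as $\xi$ varies.

\begin{lemma}\label{lem:kron}
For $0<\rho<1/2$ there is $K$ with $1\le K\le C_N\rho^{-N-1}$ such that the following hold for all $\xi\in\R^N$.
\begin{itemize}
\item[(1)] For every $y\in L_K(\xi)$ there is $t\ge0$ with $\dist(t\xi-y,\Z^N)\le\rho$.
\item[(2)] If $|k\cdot\xi|\ge\beta>0$ for all $k\in\Z^N$ with $0<|k|\le K$, then for every $y\in\R^N$ there is such a $t$ in $[0,(3K)^N/\beta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a standard even mollifier supported in $B(0,\rho/2)$, and regard $\varphi=\psi*\psi$ as a function on $\T^N$.
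Then $\hat\varphi(0)=1$ and $0\le\hat\varphi(k)\le\min\{1,C(\rho|k|)^{-N-1}\}$.
We can thus choose $K$ of the stated size with $\sum_{|k|>K}\hat\varphi(k)\le1/4$.
It suffices to show that
\[
I(\tau):=\frac1\tau\int_0^\tau\varphi(t\xi-y)\,dt=\sum_{k\in\Z^N}\hat\varphi(k)e^{-2\pi ik\cdot y}\,\frac1\tau\int_0^\tau e^{2\pi itk\cdot\xi}\,dt
\]
is positive for a suitable $\tau$.
In case (1), a term with $|k|\le K$ equals $\hat\varphi(k)\ge0$ if $k\cdot\xi=0$, and tends to $0$ as $\tau\to\infty$ otherwise.
Hence $\liminf_{\tau\to\infty}I(\tau)\ge3/4$.
In case (2), $I(\tau)\ge3/4-(3K)^N/(\pi\beta\tau)$, which is positive for $\tau=(3K)^N/\beta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:1}}

Let $\{V_i\}$ be a countable dense subset of $C(\T^N)$.
By \eqref{eq:gaplip}, $\E(m)$ is the union of the sets $\{b\mid\gamma(m_b,V_i)\ge1/n\}$.
Since exceptional flats lie in $\E(m)$, it is enough to prove the finite covering statement.

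Fix $V$ and $\eta$, and set $E=\{b\mid\gamma(m_b,V)\ge\eta\}$.
We may assume that $m(0)=0$.
Let $M=2\|V\|$ and let $\omega$ be a modulus of continuity of $V$.
Choose $\rho$ with $\omega(\rho)\le\eta/4$, and take $K$ from Lemma \ref{lem:kron}.

Step 1. We attach a profile to each drift.
By Lemma \ref{lem:disc}, all the functions $\delta v_b^\delta$ belong to the compact set
\[
\mathcal C:=\{w\in C(\T^N)\mid \|w\|\le M,\ \text{$w$ has modulus $\omega$}\}.
\]
Fix a non-principal ultrafilter on $\mathbf N$, and let $w_b\in\mathcal C$ be the limit of $n^{-1}v_b^{1/n}$ along it.
The purpose of the ultrafilter is this: for any two drifts $b$ and $b'$, there is one sequence $\delta_j\downarrow0$ such that
\begin{equation}\label{eq:common}
\delta_jv_b^{\delta_j}\to w_b\quad\text{and}\quad\delta_jv_{b'}^{\delta_j}\to w_{b'}\quad\text{uniformly}.
\end{equation}
For $b\in E$ we have $\osc w_b=\gamma(m_b,V)\ge\eta$.

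Step 2. Let $b,b'\in E$ satisfy $\|w_b-w_{b'}\|\le\eta/4$, and put $L=L_K(b-b')$.
We show that $w_b$ is almost $L$-invariant.
Apply Lemma \ref{lem:two} to $v_b^{\delta_j}$ and $v_{b'}^{\delta_j}$, multiply by $\delta_j$, and let $j\to\infty$ with $t$ fixed. By \eqref{eq:common},
\[
w_b(x+t(b-b'))\le w_b(x)+\eta/2\quad\text{for all $x\in\T^N$, $t\ge0$}.
\]
Lemma \ref{lem:kron} (1) and the choice of $\rho$ now give
\begin{equation}\label{eq:almost}
w_b(x+y)\le w_b(x)+3\eta/4\quad\text{for all $x\in\T^N$, $y\in L$}.
\end{equation}

Step 3. In the situation of Step 2, we show that $b+L$ is exceptional. Define
\[
u_j^+(x):=\sup_{y\in L}v_b^{\delta_j}(x+y),\qquad u_j^-(x):=\inf_{y\in L}v_b^{\delta_j}(x+y).
\]
These functions are continuous.
Every translate $v$ of $v_b^{\delta_j}$ satisfies $|m_b(Dv)|\le M$.
A supremum of subsolutions is a subsolution and an infimum of supersolutions is a supersolution, so
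\[
m_b(Du_j^+)\le M,\qquad m_b(Du_j^-)\ge-M.
\]
Moreover $\delta_ju_j^\pm\to w^\pm$ uniformly, where $w^+=\sup_{y\in L}w_b(\cdot+y)$ and $w^-=\inf_{y\in L}w_b(\cdot+y)$. By \eqref{eq:almost},
\[
\max(w^+-w^-)\le3\eta/4<\osc w_b=\max w^+-\min w^-.
\]
Lemma \ref{lem:crit} yields $\gamma(m_b,Rw^+)>0$ for large $R$.
Since $w^+$ is $L$-invariant, the flat $b+L$ is exceptional. It contains $b'$ because $b-b'\in L$.

Step 4. Cover $\mathcal C$ by sets $\mathcal C_1,\dots,\mathcal C_J$ of diameter at most $\eta/4$, and let $E_i=\{b\in E\mid w_b\in\mathcal C_i\}$.
Choose a point $b_i$ in each nonempty $E_i$.
By Step 3, every $b'\in E_i$ lies in the exceptional flat $b_i+L_K(b_i-b')$.
There are at most $J\,2^{(3K)^N}$ such flats, and neither $J$ nor $K$ depends on $m$. \qed

\subsection{The proof of Theorem \ref{thm:2}}

We may assume that the components of $k$ are relatively prime.
If $m_b$ is bounded on $\R k$, apply Lemma \ref{lem:crit} to $u_j^\pm(x)=j\cos(2\pi k\cdot x)$ and $\delta_j=1/j$.
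This shows that $b+k^\perp$ is exceptional.

Conversely, let $V$ be $k^\perp$-invariant with $\gamma(m_b,V)>0$.
Then $v_b^\delta(x)=f_\delta(k\cdot x)$, where $f_\delta$ is $1$-periodic and $\osc f_\delta\to\infty$ as $\delta\to0$.
Given $s\in\R$, take $\delta$ with $\osc f_\delta>|s|$, and let $t_0$ be a minimum point of $f_\delta$.
The maximum of $f_\delta(t)-st$ over $[t_0,t_0+1]$ is not attained at an endpoint.
Hence $sk\in D^+v_b^\delta(x)$ for some $x$, and $m_b(sk)\le M$ by Lemma \ref{lem:disc} (1).
Starting from a maximum point of $f_\delta$, we obtain $m_b(sk)\ge-M$ in the same way.
So $m_b$ is bounded on $\R k$.
The last assertion follows from Theorem \ref{thm:1}. \qed

\subsection{The proof of Theorem \ref{thm:rate}}

Let $m(0)=0$, and let $M\ge1$ bound both $2\|V\|$ and the Lipschitz constant of $V$.
Each $\delta v_b^\delta$ is $M$-Lipschitz and bounded by $M$.
By the classical entropy bound \cite{KT}, for $0<\eta<1$ the set of such functions is covered by $J\le\exp(C_0\eta^{-N})$ sets of diameter at most $\eta/4$, where $C_0=C_0(N,M)$.
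For small $\delta$ we choose
\[
\eta=(4C_0)^{1/N}|\log\delta|^{-1/N},\qquad\rho=\eta/(8M),\qquad\beta=\delta^{1/2}.
\]
Then $J\le\delta^{-1/4}$, and the number $K$ in Lemma \ref{lem:kron} is bounded by a constant times a power of $|\log\delta|$.

Suppose that $\delta v_b^\delta$ and $\delta v_{b'}^\delta$ lie in the same set of the covering, and that $|k\cdot(b-b')|\ge\beta$ for $0<|k|\le K$.
Lemmas \ref{lem:two} and \ref{lem:kron} (2) give
\[
\osc\delta v_b^\delta\le\frac\eta2+\frac\eta8+2M(3K)^N\delta^{1/2}<\eta
\]
for small $\delta$.
Hence $E_\delta:=\{b\mid\osc\delta v_b^\delta\ge\eta\}$ is covered by $J(3K)^N$ slabs of width at most $2\beta$.
Its intersection with a fixed ball has outer measure $O(\delta^{1/5})$.
By the Borel--Cantelli lemma, almost every $b$ belongs to $E_{2^{-n}}$ for only finitely many $n$.
For such $b$, Lemma \ref{lem:disc} (3) gives $\osc\delta v_b^\delta\le C|\log\delta|^{-1/N}$ for all small $\delta$.
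We conclude by Lemma \ref{lem:disc} (2). \qed

\subsection{The proofs of Theorems \ref{thm:quad} and \ref{thm:slope}}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
(1) Multiplying sub- and supersolutions by $s>0$, we find
\[
\gamma(m_{s^{\alpha-1}b},s^\alpha V)=s^\alpha\gamma(m_b,V).
\]
Since $\alpha\ne1$, the set $\E(m)$ is a cone.
Let $b\in\E(m)$. If $b=0$, we take the flat $\{0\}$.
Otherwise the ray $\{sb\mid s>0\}$ is uncountable, so by Theorem \ref{thm:1} two of its points lie in one exceptional flat.
This flat contains the line $\R b$.
It is therefore a proper linear subspace spanned by integer vectors, and $b\cdot k=0$ for some $k\in\Z^N\setminus\{0\}$.

(2) We have $m(P+p)=m(P)+m_{AP}(p)$.
By Proposition \ref{prop:class}, every $H$ in \eqref{eq:H} is ergodic at $P$ if and only if $AP\notin\E(m)$.
If $Z_P=\{0\}$, this holds by (1).
If $Z_P=\Z k$, the only proper rational flat containing $0$ and $AP$ is $k^\perp$.
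By Theorem \ref{thm:2}, it is exceptional if and only if $Ak\cdot k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $S$ be the set of $P$ such that $m(P+\cdot)$ is not uniquely ergodic.
Proposition \ref{prop:class} gives ergodicity outside $S$.
By \eqref{eq:gaplip} it suffices to cover
\[
S_V:=\{P\mid\gamma(m(P+\cdot),V)>0\}
\]
for each Lipschitz $V$.
Let $z_P^\delta$ solve $\delta z+m(P+Dz)=V$.
As in Step 1 above, let $w_P$ be the limit of $n^{-1}z_P^{1/n}$ along the ultrafilter.
For $P\in S_V$ it is Lipschitz and non-constant.
For $p\ne0$, let $e(p)$ be the limit in (H4) with $\nu=p/|p|$. The function $e$ is continuous.

Fix $P_0\in S_V$, write $w=w_{P_0}$, and set
\[
\Psi(h):=\max_{x\in\T^N}\,(w(x+h)-w(x))\qquad(h\in\R^N).
\]
This function is Lipschitz, with $\Psi(0)=0$ and $\max\Psi=\osc w>0$.
Hence it has a nonzero derivative at some point $h_0$.
Take $\phi\in C^1(\R^N)$ such that $\Psi-\phi$ has a strict local maximum at $h_0$, and put $e_0=e(D\phi(h_0))$.
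Choose a closed ball $B$ centered at $h_0$ and a number $\kappa>0$ such that $D\phi\ne0$ and $|e(D\phi)-e_0|\le1/8$ on $B$, and
\begin{equation}\label{eq:strict}
\max_{\partial B}(\Psi-\phi)<(\Psi-\phi)(h_0)-4\kappa.
\end{equation}

We claim that, if $P,Q\in S_V$ satisfy $\|w_P-w\|<\kappa$ and $\|w_Q-w\|<\kappa$, then
\begin{equation}\label{eq:cone}
|e_0\cdot(P-Q)|\le|P-Q|/4.
\end{equation}
There is a sequence $\delta_j\downarrow0$ along which both $\delta_jz_P^{\delta_j}$ and $\delta_jz_Q^{\delta_j}$ are within $\kappa$ of $w$.
By \eqref{eq:strict}, the maximum of
\[
\delta_jz_P^{\delta_j}(x+h)-\delta_jz_Q^{\delta_j}(x)-\phi(h)
\]
over $\T^N\times B$ is attained at a point $(x_j,h_j)$ with $h_j$ in the interior of $B$.
Varying $x+h$ and $x$ separately, we see that
\[
p_j:=D\phi(h_j)/\delta_j\in D^+z_P^{\delta_j}(x_j+h_j)\cap D^-z_Q^{\delta_j}(x_j).
\]
By Lemma \ref{lem:disc} (1), $m(P+p_j)-m(Q+p_j)$ is bounded from above in $j$.
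This difference equals $Dm(q_j)\cdot(P-Q)$ for some $q_j$ on the segment from $Q+p_j$ to $P+p_j$.
Since $|p_j|\to\infty$ and $q_j-p_j$ is bounded, (H4) gives $|Dm(q_j)|\to\infty$ and
\[
\left|\frac{Dm(q_j)}{|Dm(q_j)|}-e_0\right|\le\frac14\quad\text{for large $j$}.
\]
It follows that $e_0\cdot(P-Q)\le|P-Q|/4$. Exchanging $P$ and $Q$ proves \eqref{eq:cone}.

By \eqref{eq:cone}, the set $\{P\in S_V\mid\|w_P-w\|<\kappa\}$ lies in a Lipschitz graph over $e_0^\perp$.
As $P_0$ varies, the open balls $\{f\mid\|f-w_{P_0}\|<\kappa(P_0)\}$ cover $\{w_P\mid P\in S_V\}$.
Since $C(\T^N)$ is separable, countably many of them suffice.
\end{proof}

\section{Two-dimensional cell problem}

For $N=1$, Theorem \ref{thm:2} says that $\E(m)=\mathcal R(m)$.
For $N=2$ the two sets can differ, but only slightly.
The following result should be compared with the non-resonance theorem of Cardaliaguet \cite{C}.
It requires no assumption on the behavior of $m$ at infinity.

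\begin{proposition}\label{prop:plane}
Let $N=2$. If $b\in\E(m)\setminus\mathcal R(m)$, then $m_b$ is bounded from above or from below on $\R^2$.
The set $\E(m)\setminus\mathcal R(m)$ has at most two points.
\end{proposition}

\begin{proof}
Let $b\in\E(m)\setminus\mathcal R(m)$.
By Lemma \ref{lem:disc} there are $\delta_j\downarrow0$ and functions $v_j$ with $|m_b(Dv_j)|\le M$ such that $\delta_jv_j$ converges uniformly to a non-constant $w$.
Fix $a\in(\min w,\max w)$.
Let $U_+$ and $U_-$ be connected components of $\{w>a\}$ and $\{w<a\}$, respectively.
Let $\Gamma_\pm\subset\Z^2$ be the group of homology classes of loops in $U_\pm$. We claim that
\begin{equation}\label{eq:gamma}
m_b\le M\ \text{ on $\Gamma_+^\perp$},\qquad m_b\ge-M\ \text{ on $\Gamma_-^\perp$}.
\end{equation}
If $p\in\Gamma_+^\perp$, there is a smooth function $\phi$ on $U_+$ with $D\phi=p$.
Take $a<a'<\sup_{U_+}w$.
The set $U_+\cap\{w\ge a'\}$ is compact, and $\delta_j(v_j-\phi)\to w$ uniformly on it.
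For large $j$, the maximum of $v_j-\phi$ over this set is thus attained at a point where $w>a'$, which is an interior point.
Hence $m_b(p)\le M$. The second half of \eqref{eq:gamma} is symmetric.

Disjoint loops have zero intersection number, so $\det(k_+,k_-)=0$ for all $k_\pm\in\Gamma_\pm$.
If neither group had rank two, some $k\in\Z^2\setminus\{0\}$ would be orthogonal to both, and \eqref{eq:gamma} would give $b\in\mathcal R(m)$.
So one group has rank two, and the other is $\{0\}$.
The first assertion follows from \eqref{eq:gamma}.

Suppose next that $m_{b'}\ge-C$ for some $b'\ne b$, and put $\xi=b-b'$.
Then $\xi\cdot Dv_j\le M+C$, so $\xi\cdot Dw\le0$ and $w(x+t\xi)\le w(x)$ for $t\ge0$.
The closure of $\{t\xi\mid t\ge0\}$ in $\T^2$ is a nontrivial connected subgroup, and $w$ is invariant under it.
As $w$ is non-constant, it is a function of $k\cdot x$ for some $k\in\Z^2\setminus\{0\}$.
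Then $k$ is orthogonal to $\Gamma_+$ and $\Gamma_-$, which is a contradiction.
Therefore $\E(m)\setminus\mathcal R(m)$ contains at most one drift for which the Hamiltonian is bounded from below.
By symmetry, it contains at most one for which the Hamiltonian is bounded from above.
\end{proof}

\begin{remark}
Let $N\ge2$ and let $b+L$ be a rational flat of codimension two.
If $k_1,k_2$ is a basis of the lattice $L^\perp\cap\Z^N$, the $L$-invariant functions are the functions of $(k_1\cdot x,k_2\cdot x)\in\T^2$.
Proposition \ref{prop:plane} therefore applies to $q\mapsto m_b(q_1k_1+q_2k_2)$.
For each such $L$, at most two exceptional flats $b+L$ fail to lie in $\mathcal R(m)$, and for these $m_b$ is bounded on one side on $L^\perp$.
\end{remark}

\begin{example}\label{ex:sharp}
The codimension in Theorem \ref{thm:2} is optimal for every $N\ge2$.
Let $e_1,e_2$ be the first two coordinate vectors, and set $\nu_1=e_1$, $\nu_2=e_2$, $\nu_3=-e_1-e_2$ and
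\[
m(p)=\dist(p,Z),\qquad Z=\bigcup_{i=1}^3\{s\nu_i\mid s\ge0\}.
\]
Since $Z$ contains no line, $m_b(sk)+m_b(-sk)=|s|(m(k)+m(-k))$ is unbounded for all $b$ and all $k\ne0$.
Thus $\mathcal R(m)=\emptyset$. Define
\[
w(x)=\max_{1\le i\le3}\min\{0,\nu_i\cdot x-1/8\}\quad\text{for $|x_1|,|x_2|\le1/2$}.
\]
This function vanishes unless $|x_1|,|x_2|\le1/4$, so it extends periodically.
The superdifferentials of $\min\{0,\nu_i\cdot x-1/8\}$ lie in $Z$.
Hence $w$ is locally a maximum of subsolutions of $m(Dw)=0$.
It is also a supersolution, because $m\ge0$.
Lemma \ref{lem:crit} with $u_j^\pm=jw$ shows that the flat $\{b\mid b_1=b_2=0\}$ is exceptional.
\end{example}

\section{Application to homogenization problems}

In this section
\[
H(x,p)=\sigma(x)m_b(p)+g(x,p),
\]
where (H1)--(H3) hold, $m$ is uniformly continuous and $\sigma$ is Lipschitz.
The initial datum $u_0$ is bounded and Lipschitz.
Then $H$ is uniformly continuous in $p$, uniformly in $x$, and $|H(x,p)-H(y,p)|\le\omega(|x-y|(1+|p|))$ for some modulus $\omega$.
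The comparison principle therefore holds, and \eqref{HJe} has a unique bounded continuous solution $u^\varepsilon$.

\begin{theorem}[Homogenization result]\label{thm:hom}
Let $b\notin\E(m)$. Then $H$ is ergodic at every $P$, the function $\bar H$ is uniformly continuous, and $u^\varepsilon$ converges to the solution of \eqref{HJ} locally uniformly in $\R^N\times[0,T)$.
In particular, this holds for all $b$ outside a countable union of hyperplanes which does not depend on $\sigma$, $g$ or $u_0$.
\end{theorem}

\begin{proof}
Ergodicity follows from Proposition \ref{prop:class}.
By the definition of $\bar H^+$,
\[
|\bar H(P)-\bar H(Q)|\le\sup_{x,p}|H(x,P+p)-H(x,Q+p)|,
\]
so $\bar H$ is uniformly continuous.
For the convergence we use Evans' perturbed test functions \cite{E} with approximate correctors, as in \cite{I, AB1}.
Comparison with $u_0\pm Ct$ shows that the upper and lower half-relaxed limits $\overline u$ and $\underline u$ of $u^\varepsilon$ are bounded and equal $u_0$ at $t=0$.

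Let $\phi$ be a $C^1$ function such that $\overline u-\phi$ has a strict local maximum at $(x_0,t_0)$ with $0<t_0<T$.
Put $P=D\phi(x_0,t_0)$, and suppose that $\phi_t(x_0,t_0)+\bar H(P)=2\theta>0$.
Take a Lipschitz supersolution $v$ of \eqref{cp} with $a=\bar H(P)-\theta$, and set $\phi^\varepsilon(x,t)=\phi(x,t)+\varepsilon v(x/\varepsilon)$.
Every element of $D^-\phi^\varepsilon(x,t)$ has the form $(D\phi+q,\phi_t)$ with $q\in D^-v(x/\varepsilon)$.
Since $H$ is uniformly continuous in $p$, the function $\phi^\varepsilon$ is a supersolution of the equation in \eqref{HJe} in a small cylinder $\Omega$ around $(x_0,t_0)$ which does not depend on $\varepsilon$.
By comparison, $u^\varepsilon-\phi^\varepsilon$ attains its maximum over $\overline\Omega$ on $\partial\Omega$.
Letting $\varepsilon\to0$ contradicts the strictness of the maximum.

Thus $\overline u$ is a subsolution of \eqref{HJ}. In the same way $\underline u$ is a supersolution.
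The comparison principle for \eqref{HJ} gives $\overline u\le\underline u$, and the convergence follows.
\end{proof}

\begin{theorem}[Non-homogenization result]\label{thm:nonhom}
Let $b\in\E(m)$. There is $V\in C(\T^N)$ such that, for $H=m_b(p)-V(x)$ and $u_0=0$, the solutions $u^\varepsilon$ do not converge locally uniformly.
\end{theorem}

\begin{proof}
Take $V$ with $\gamma(m_b,V)>0$.
We have $u^\varepsilon(x,t)=\varepsilon U(x/\varepsilon,t/\varepsilon)$, where $U$ is the solution for $\varepsilon=1$, defined for all positive times.
Since $u^\varepsilon(\cdot,t)$ is $\varepsilon\Z^N$-periodic, a locally uniform limit would be constant in $x$.
Then $U(\cdot,\tau)/\tau$ would converge uniformly to a constant as $\tau\to\infty$.
By \cite[Theorem 4]{AB1}, this is equivalent to the uniform convergence of $\delta v_b^\delta$ to a constant, which contradicts $\gamma(m_b,V)>0$.
\end{proof}

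\begin{example}
Write $p=(p',p'')\in\R^n\times\R^n$ and let $m(p)=|p'|-|p''|$.
This is the convex-concave eikonal Hamiltonian of a pursuit game with equal speeds, for which ergodicity and homogenization are known to fail \cite{Ba, BT}.
Here $\mathcal R(m)$ is the union of the hyperplanes $k^\perp$ over all nonzero integer vectors $k=(k',k'')$ with $|k'|=|k''|$.
Homogenization fails in some medium for each $b$ in this union.
It holds in every medium for all other $b$, apart from countably many flats of codimension at least two.
\end{example}

\section{Generalization}

The proof of Theorem \ref{thm:1} uses only comparison, the invariance of the principal part under translations along the drifts, and the compactness of the profiles.
We give three further settings in which these are available.

First let $F(p,X)$ be continuous in $p\in\R^N$ and the symmetric matrix $X$, and non-increasing in $X$.
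No convexity or uniform ellipticity is assumed.
Replace $m(Du)$ by $F(Du,D^2u)$ in all our definitions, and allow continuous sub- and supersolutions in the definition of $\bar H^\pm$.

\begin{theorem}[Second order equations]
Theorems \ref{thm:1} and \ref{thm:rate} hold with $F$ in place of $m$.
\end{theorem}

\begin{proof}
The comparison principle holds on $\T^N$ for $\delta v+F(Dv,D^2v)+b\cdot Dv=V$ and for $u_t+F(Du,D^2u)=0$; see \cite[Sections 3 and 8]{CIL}.
Lemma \ref{lem:disc} with $g=-V$ follows as before, now without sup-convolutions.
The inequality $\bar H^-(0)\le\bar H^+(0)$ follows from \eqref{eq:low} and its counterpart for supersolutions.
The proofs of Lemmas \ref{lem:crit} and \ref{lem:two} and of the two theorems are unchanged.
\end{proof}

Next we allow the principal part to depend on the variables in which it is coercive.
Let $G(x,p,q)$ be defined on $\T^n\times\R^n\times\R^N$. Writing $\xi=(p,q)$, assume that
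\begin{gather*}
|G(x,\xi)-G(x',\xi')|\le C|\xi-\xi'|+C(1+|\xi|)|x-x'|,\\
G(x,p,q)\ge C^{-1}|p|-C(1+|q|).
\end{gather*}

\begin{theorem}[Partially coercive principal parts]
The set of $b\in\R^N$ such that $G(x,p,q)+b\cdot q-V(x,y)$ fails to be ergodic at $0$ for some $V\in C(\T^n\times\T^N)$ is the union of at most countably many proper rational flats.
\end{theorem}

\begin{proof}
By density we may restrict ourselves to Lipschitz $V$.
The first assumption gives comparison for the discounted and the evolution equation.
Translating in $y$, we obtain $|D_y(\delta v_b^\delta)|\le\|DV\|$.
The second assumption then bounds $|D_x(\delta v_b^\delta)|$, uniformly for $\delta\le1$ and $b$ in a bounded set.
So the profiles for such $b$ lie in a compact set of Lipschitz functions.
Steps 1--4 in the proof of Theorem \ref{thm:1} now apply to each bounded set of drifts, with all translations taken in $y$.
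The case $L=\R^N$ does not occur.
Indeed, if $V$ is independent of $y$, the cell problem for the coercive Hamiltonian $G(x,p,0)-V(x)$ is solvable by \cite{LPV}.
\end{proof}

Finally, we consider media which are quasi-periodic in space and time.
Let $\Lambda\colon\R^N\to\R^n$ be linear and let $\zeta\in\R^n$.
Passing to a subtorus, we may assume that the points $\Lambda x+t\zeta$ are dense in $\T^n$.

\begin{theorem}[Quasi-periodic media]
Let $m$ be uniformly continuous.
For all $b$ outside a countable union of proper affine subspaces of $\R^N$, and for all $W\in C(\T^n)$, the equation
\[
u_t^\varepsilon+m(Du^\varepsilon)+b\cdot Du^\varepsilon=W\left(\frac{\Lambda x+t\zeta}{\varepsilon}\right)
\]
homogenizes in the sense of Theorem \ref{thm:hom}.
\end{theorem}

\begin{proof}
The cell problem is $\zeta\cdot Dv+m_b(P+\Lambda^TDv)-W=a$ in $\T^n$.
Up to a term satisfying (H3), its Hamiltonian is $\tilde m(q):=m(\Lambda^Tq)$ with the drift $\zeta+\Lambda b$.
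By Theorem \ref{thm:1}, the set of $b$ with $\zeta+\Lambda b\in\E(\tilde m)$ is a countable union of affine subspaces.

Suppose that one of them is $\R^N$.
Then $\tilde m$ has an exceptional flat $\zeta+L$ with $\Lambda\R^N\subset L$.
For an $L$-invariant potential $V$, the discounted equation with drift $\zeta$ reduces to $\delta v+m(0)+\zeta\cdot Dv=V$.
Every limit of $\delta v$ is then invariant under both $L$ and $\R\zeta$, and so it is constant by density.
This contradicts the exceptionality of the flat.

For the remaining $b$, Proposition \ref{prop:class} provides approximate correctors $v$ for every $P$.
The cell problem involves only derivatives along the leaves $\{z+\Lambda x+t\zeta\}$.
By penalizing the transversal variables, its sub- and supersolutions therefore restrict to sub- and supersolutions on each leaf.
The proof of Theorem \ref{thm:hom} now applies with $\phi^\varepsilon=\phi+\varepsilon v((\Lambda x+t\zeta)/\varepsilon)$.
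\end{proof}

\end{document}
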